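# Yang–Baxter homology of the HOMFLYPT operators in all degrees

Claude

*Autonomous unpublished manuscript*

**Abstract**

We compute the Yang–Baxter homology of the operators $R_{(m)}$ which yield the Jones and HOMFLYPT polynomials, for every rank $m$ and in every degree, over the ring $\mathbb Z[t^{\pm1}]$. The case $m=2$ proves the Fibonacci conjecture of Przytycki and Wang. In general, the torsion is a direct sum of cyclic modules of orders $1-t^g$ with $1\le g\le m$, and the order $1-t^g$ with $g\ge2$ first occurs in degree $g(g-1)$. The proof carries Nosaka's use of monoid coverings of rack spaces over to operators which have no classifying space.

## 1 Introduction

A Yang–Baxter operator is a linear solution of the braid relation. Carter, Elhamdadi and Saito [CES] extended rack homology [FRS] to set-theoretic solutions, and Lebed [Leb] and Przytycki [P1] extended it further to linear ones (see [P2] for the history). For knot theory, the basic examples which are not set-theoretic are the Hecke operators [Jim, Tur]. Przytycki and Wang [PW1, PW2] normalized them to operators $R_{(m)}$, depending on a parameter $t=y^2$, for which the homology $H_n(R_{(m)})$ is defined. The rank $m=2$ corresponds to the Jones polynomial, and the whole family to the HOMFLYPT polynomial.

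From computer calculations, Przytycki and Wang conjectured a formula for all $H_n(R_{(2)})$ in terms of Fibonacci numbers (see §2.1). They computed $H_2(R_{(m)})$ in [PW2], and Christiana, Clingenpeel and Wang [CCW] computed $H_3(R_{(m)})$ and $H_4(R_{(m)})$. In these degrees, every torsion summand has order $1-t$ or $1-t^2$. Tian, Wang and Zhang [TWZ] studied the one-term version of the homology for a generic parameter, where this torsion is invisible.

In this paper, we determine $H_n(R_{(m)})$ for all $m$ and $n$. With $k=\mathbb Z[t^{\pm1}]$, we show that

$$H_n(R_{(m)})\cong k^{b_n}\oplus\bigoplus_{g=1}^m\bigl(k/(1-t^g)\bigr)^{c_{g,n}},$$

where the multiplicities have explicit rational generating functions (Theorem 3.1). As a corollary, the conjecture of Przytycki and Wang is true (Corollary 3.4). On the other hand, the pattern seen in low degrees fails for every $m\ge3$: all the orders $1-t^g$ with $g\le m$ occur (Corollary 3.2). For example, $H_6(R_{(3)})$ has a direct summand $(k/(1-t^3))^2$.

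The method comes from Nosaka's study of quandle homotopy invariants [N1]. He replaces a rack space by a covering which is a topological monoid, following Clauwens [Cla]. He uses the multiplication to split off the universal covering [N1, Lemma 5.3], and counts generators of the Pontryagin algebra by its Poincaré series [N1, §4.2] (see [N2] for later developments). The operator $R_{(m)}$ has no rack space. It does, however, have an algebra $K$ which plays the part of the universal covering. We split the chain complex by multiplication into $K$ and the homology of a torus, and show that $K$ is a free algebra. Its generators can be chosen in pairs from which the torsion is read off.

This paper is organized as follows. In §2, we review the homology and define $K$. In §3, we state the results. In §4, we derive Theorem 3.1 from three propositions, which are proved in §5. In §A, we remove the assumption that $t$ is invertible.

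**Notational convention.** We fix $m\ge2$ and $k=\mathbb Z[t^{\pm1}]$. Tensor products are over $k$. We put $[s]=(1-t^s)/(1-t)$. For a graded module $M$, the symbol $M^+$ means its part of positive degree. The Fibonacci numbers are $F_1=F_2=1,\ F_3=2,\dots$, and $\mu$ is the Möbius function.

## 2 Yang–Baxter homology and the covering algebra

We recall the homology in §2.1, define $K$ in §2.2, and collect product formulas in §2.3.

### 2.1 Review of the operators and of their homology

Let $V$ be the free $k$-module on $v_1,\dots,v_m$, and let $T=\bigoplus_n V^{\otimes n}$ be its tensor algebra. We abbreviate $v_m$ to $v$. For a word $u$, let $|u|$ be its length, and let $\nu_a(u)$ be the number of occurrences of $v_a$. We call $\nu(u)=(\nu_1,\dots,\nu_{m-1})$ the *weight* of $u$, and put $s(u)=\nu_1+\dots+\nu_{m-1}$. Thus the letter $v$ has weight zero. We also write $\nu_{<a}=\nu_1+\dots+\nu_{a-1}$.

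The operator $R=R_{(m)}$ on $V\otimes V$ is given by

$$R(v_av_b)=\begin{cases}v_bv_a& (a\ge b),\\ t\,v_bv_a+(1-t)\,v_av_b&(a<b).\end{cases}\tag{1}$$

It satisfies the braid relation [PW2] and $R^2=(1-t)R+t$. Let $R_i$ act on the $i$-th and $(i+1)$-st letters. For $f\in V^*$, define maps $V^{\otimes n}\to V^{\otimes (n-1)}$ by

$$L_f=\sum_{i=1}^n(-1)^{i-1}(f\otimes \mathrm{id})R_1\cdots R_{i-1},\qquad P_f=\sum_{i=1}^n(-1)^{i-1}(\mathrm{id}\otimes f)R_{n-1}\cdots R_i .$$

In words, the $i$-th letter is carried to the left or right end and evaluated there. By (1), every $f$ satisfies $(f\otimes f)R=f\otimes f$. This condition and the braid relation give the standard identities [Leb, P1]

$$L_f^2=P_f^2=0,\qquad L_fP_{f'}+P_{f'}L_f=0\qquad(f,f'\in V^*).\tag{2}$$

We write $L_a,P_a$ when $f$ is the dual basis vector $v_a^*$. By (2), the $P_a$ anticommute.

Let $\varepsilon\in V^*$ send every $v_a$ to $1$. The *Yang–Baxter homology* $H_*(R_{(m)})$ is the homology of $T$ with respect to $\partial=L_\varepsilon-P_\varepsilon$.

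**Conjecture 2.1** ([PW1, PW2]). *Put $\sigma_n=F_1+\dots+F_{n+1}$. For $n\ge1$,*

$$H_n(R_{(2)})\cong k^2\oplus\bigl(k/(1-t)\bigr)^{a_n}\oplus\bigl(k/(1-t^2)\bigr)^{\sigma_{n-2}},$$

*where $a_1=0$ and $2^n=2+a_{n-1}+\sigma_{n-3}+a_n+\sigma_{n-2}$ for $n\ge2$.*

The original statement uses the variable $y$. It follows from this one by the free extension of scalars $t=y^2$.

### 2.2 Definition of the covering algebra

**Definition 2.2.** The *covering algebra* is $K=\bigcap_a\operatorname{Ker}P_a\subset T$. Further, let $E\subset T$ be the span of the strictly decreasing words $v_{a_1}\cdots v_{a_j}$, $a_1>\dots>a_j$, including the empty word.

Define $\iota_a:E\to E$ as follows. If $v_a$ is the $i$-th letter of a word, delete it and multiply by $(-1)^{i-1}$. If $v_a$ does not occur, the value is zero. For $x_1,\dots,x_m\in k$, the pair $(E,\sum x_a\iota_a)$ is the Koszul complex $\operatorname{Kos}(x_1,\dots,x_m)$.

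**Remark 2.3.** At $t=1$, the algebra $T$ is the homology of $\Omega(\bigvee_mS^2)$, the rack space of the trivial quandle. Then $K$ corresponds to its universal covering, and $E$ to the torus $(S^1)^m$. This remark only motivates the name. Kernels of skew derivations are a familiar tool for quantum groups, and a one-sided kernel of this kind is used in [TWZ] for a generic parameter.

### 2.3 Product formulas

For $u\in V^{\otimes n}$, put $X_a^f(u)=(f\otimes\mathrm{id})R_1\cdots R_n(uv_a)$ and $Y_c^b(u)=(\mathrm{id}\otimes v_b^*)R_n\cdots R_1(v_cu)$. Separating the letters of $u$ from those of $w$ in the definitions, we get

$$L_f(uw)=L_f(u)w+(-1)^{|u|}\sum_aX_a^f(u)L_a(w),\tag{3}$$

$$P_b(uw)=(-1)^{|u|}uP_b(w)+\sum_cP_c(u)Y_c^b(w).\tag{4}$$

From now on, we write $\delta=L_m$.

**Lemma 2.4.** *Let $u,w\in T$ and $\kappa\in K$ be homogeneous.*

(i) *$P_b(\kappa w)=(-1)^{|\kappa|}\kappa P_b(w)$. In particular, $K$ is a subalgebra.*

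(ii) *$P_b(uv_a)$ equals $tP_b(u)v_a$ for $b<a$, and $P_b(u)v_a$ for $b>a$. Further,*

$$P_a(uv_a)=P_a(u)v_a+(-1)^{|u|}u+(1-t)\sum_{c<a}P_c(u)v_c .$$

(iii) *$P_b(vw)=-vP_b(w)$ for $b<m$, and $P_m(vw)=w-vP_m(w)$.*

(iv) *$\delta(uw)=\delta(u)w+(-1)^{|u|}t^{s(u)}u\,\delta(w)$.*

(v) *$L_a=P_a=\iota_a$ on $E$.*

*Proof.* By (1), the statements (i)–(iii) are special cases of (4). For (iv), the index of a letter carried to the left never increases. Moreover, $v$ passes each smaller letter unchanged with coefficient $t$. So, for $f=v^*$, we have $X^f_a=0$ when $a<m$, and $X_m^f(u)=t^{s(u)}u$. Now apply (3). In (v), only the first case of (1) occurs. □

By (2), every $L_f$ preserves $K$. Note also that $K$ is graded by degree and weight, and that $\delta$ preserves the weight.

## 3 Results on $H_n(R_{(m)})$

We treat arbitrary $m$ in §3.1, and small ranks and degrees in §3.2.

### 3.1 The homology for arbitrary rank

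Let $e_s(\xi)$ be the elementary symmetric polynomials in $\xi=(\xi_1,\dots,\xi_{m-1})$. For $s\ge2$, put

$$q_s(\xi)=e_1e_{s-1}-2e_s=\sum_{|S|=s-1}\ \sum_{a\in S}\xi_a\prod_{b\in S}\xi_b+(s-2)e_s(\xi),\tag{5}$$

where $S\subset\{1,\dots,m-1\}$. This vanishes for $s>m$. Define

$$h_0(z)=\frac{(1+z)^{m-1}}{1-z},\qquad h_1(z)=\frac1{1-mz},$$

and, for $\ell\ge2$,

$$h_\ell(z)=\frac{(1+z)^{m-1}}{\ell^{m-1}}\sum_{\xi_1^\ell=\dots=\xi_{m-1}^\ell=1}\ \frac1{1-z-\sum_{j\ge1}q_{j\ell}(\xi)z^{j\ell}}.\tag{6}$$

**Theorem 3.1.** *The complex $(T,\partial)$ is isomorphic to a direct sum of shifts of $k$ and of the complexes $k\xrightarrow{1-t^g}k$ with $1\le g\le m$. We have*

$$H_n(R_{(m)})\cong k^{b_n}\oplus\bigoplus_{g=1}^m\bigl(k/(1-t^g)\bigr)^{c_{g,n}},$$

*where*

$$\sum_nb_nz^n=h_0(z),\qquad \sum_nc_{g,n}z^n=\frac1{1+z}\sum_{1\le j\le m/g}\mu(j)\bigl(h_{jg}(z)-h_0(z)\bigr).$$

The proof is given in §4. We first find where each kind of torsion begins.

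**Corollary 3.2.** *Let $2\le g\le m$. Then $c_{g,n}=0$ for $n<g(g-1)$, and*

$$c_{g,\,g(g-1)}=\frac{(m-1)!}{(m-g)!}.$$

*Hence the annihilator of the torsion of $H_*(R_{(m)})$ is generated by the product of the first $m$ cyclotomic polynomials in $t$.*

*Proof.* Expand (6) with $\ell=g$. The series $h_g-h_0$ comes from the non-empty ordered products of monomials of $q_g,q_{2g},\dots$ in which every exponent is divisible by $g$. Such a product involves at least $g-1$ variables, so its degree is at least $g(g-1)$.

In the case of equality, it involves a set $S$ of exactly $g-1$ variables. Its factors are then the monomials $\xi_a\prod_{b\in S}\xi_b$ with $a\in S$, each used once. There are $\binom{m-1}{g-1}(g-1)!$ such products. By the same estimate, the terms with $j\ge2$ in Theorem 3.1 begin in higher degrees. □

**Remark 3.3.** Since Theorem 3.1 splits the chain complex, it also gives the homology and cohomology under every specialization of $t$ to a unit. Over a field in which $t$ has multiplicative order $\ell$, the Poincaré series is $h_\ell(z)$. Here $\ell=0$ stands for infinite order.

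### 3.2 Computations in small ranks and degrees

**Corollary 3.4.** *Conjecture 2.1 is true. Explicitly, for $n\ge1$,*

$$H_n(R_{(2)})\cong k^2\oplus\bigl(k/(1-t)\bigr)^{\frac{2^{n+1}+(-1)^n}{3}-F_{n+1}}\oplus\bigl(k/(1-t^2)\bigr)^{F_{n+1}-1}.$$

*Proof.* For $m=2$ we have $q_2=\xi_1^2$, so $h_2=(1+z)/(1-z-z^2)$. Theorem 3.1 gives $b_n=2$ and

$$\sum c_{2,n}z^n=\frac1{1-z-z^2}-\frac1{1-z},\qquad \sum c_{1,n}z^n=\frac1{(1+z)(1-2z)}-\frac1{1-z-z^2}.$$

This proves the displayed formula. Further, $F_{n+1}-1=\sigma_{n-2}$. The recursion in Conjecture 2.1 is the count of the rank $2^n$ of $V^{\otimes n}$ in the splitting of Theorem 3.1. □

For $m=3$, we have $q_2=\xi_1^2+\xi_2^2$ and $q_3=\xi_1\xi_2(\xi_1+\xi_2)$. We obtain $c_{2,n}=2^n-2$ for $n\ge1$, and

$$\sum_nc_{3,n}z^n=\frac{2z^6(1+z)}{(1-z)(1-z-2z^3)(1-z+z^3)}.$$

| $n$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| $k$ | 3 | 4 | 4 | 4 | 4 | 4 | 4 |
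| $k/(1-t)$ | 0 | 3 | 12 | 45 | 150 | 481 | 1504 |
| $k/(1-t^2)$ | 0 | 2 | 6 | 14 | 30 | 62 | 126 |
| $k/(1-t^3)$ | 0 | 0 | 0 | 0 | 0 | 2 | 8 |

Table 1: Multiplicities of the summands of $H_n(R_{(3)})$.

**Remark 3.5.** For arbitrary $m$, Theorem 3.1 gives $c_{2,2}=m-1$, $c_{2,3}=m(m-1)$ and $c_{2,4}=(m-1)(m^2+m+2)/2$. These agree with [PW2, CCW].

## 4 Proof of Theorem 3.1

The proof has three steps. We split $T$ as $K\otimes E$. We then change the basis so that $\partial$ becomes the differential of a tensor product in each weight. Finally, we choose free generators of $K$ on which $\delta$ is diagonal. These steps are the following propositions, which are proved in §5. The first is the counterpart of [N1, Lemma 5.3].

**Proposition 4.1.** *The multiplication $K\otimes E\to T$ is an isomorphism.*

**Proposition 4.2.** *There is a degree-preserving linear automorphism $\Phi$ of $T$ such that $\Phi(K)=K$, $L_\varepsilon\Phi=\Phi\delta$, and $X_a^\varepsilon\Phi(u)=t^{\nu_{<a}(u)}\Phi(u)$ for every word $u$ and every $a$.*

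**Proposition 4.3.** *The algebra $K$ is freely generated by $v^2$ and a finite family of pairs $\alpha_j,\beta_j$ $(j\in J)$, homogeneous in degree and weight, with*

$$\delta(v^2)=\delta(\alpha_j)=0,\qquad\delta(\beta_j)=(1-t^{g_j})\alpha_j .$$

*For each $j$, either $g_j=1$, or $2\le g_j=|\alpha_j|\le m$. For $s\ge2$, we have $\sum_{j:\,g_j=s}\xi^{\nu(\alpha_j)}=q_s(\xi)$.*

*Proof of Theorem 3.1.* For $\kappa\in K$ and $e\in E$, formula (3) and Lemma 2.4 (i), (v) give

$$\partial(\kappa e)=L_\varepsilon(\kappa)e+(-1)^{|\kappa|}\sum_a\bigl(X_a^\varepsilon(\kappa)-\kappa\bigr)\iota_a(e).\tag{7}$$

Let $K[\nu]$ be the part of $K$ of weight $\nu$. By Propositions 4.1 and 4.2, the map $\kappa\otimes e\mapsto\Phi(\kappa)e$ is an isomorphism of complexes

$$\bigoplus_\nu\,(K[\nu],\delta)\otimes\operatorname{Kos}(t^{\nu_{<1}}-1,\dots,t^{\nu_{<m}}-1)\cong(T,\partial).\tag{8}$$

We next decompose $K$. Let $w$ be a word in the alphabet $\{*\}\sqcup J$, and let $j_1,\dots,j_r$ be its letters from $J$. Replace each $*$ by $v^2$, and each occurrence of $j$ by either $\alpha_j$ or $\beta_j$. The resulting $2^r$ products span a subcomplex $M_w$. It lies in a single weight $\nu$, and we denote its lowest degree by $d(w)$. By Proposition 4.3, $K=\bigoplus_wM_w$.

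Since $s(\alpha_j)=s(\beta_j)$, Lemma 2.4 (iv) shows that $M_w$ is the Koszul complex of unit multiples of $1-t^{g_{j_1}},\dots,1-t^{g_{j_r}}$, shifted by $d(w)$. So the summand of (8) belonging to $w$ is a shifted Koszul complex on $r+m$ elements. Put

$$g(w)=\gcd(g_{j_1},\dots,g_{j_r},\nu_1,\dots,\nu_{m-1}).$$

An invertible linear change of a sequence does not change its Koszul complex up to isomorphism. Using $1-t^{a+b}=(1-t^a)+t^a(1-t^b)$ and the Euclidean algorithm, we see that the summand is isomorphic to

$$\operatorname{Kos}(1-t^{g(w)},0,\dots,0),\ \text{ shifted by } d(w).$$

If $r=0$, then $g(w)=0$. Otherwise $1\le g(w)\le m$. This proves the first assertion.

It remains to count. The summand belonging to $w$ has Poincaré series $z^{d(w)}(1+z)^{r+m}$. The words with $r=0$ contribute $(1+z)^m/(1-z^2)=h_0$, and all the words together contribute $h_1$. For $\ell\ge2$, the number $g(w)$ is divisible by $\ell$ exactly when all the $g_{j_i}$ and all the $\nu_a$ are. By Proposition 4.3, such words contribute the average of

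$$\frac{(1+z)^m}{1-z^2-(1+z)\sum_{j\ge1}q_{j\ell}(\xi)z^{j\ell}}$$

over $\xi_1^\ell=\dots=\xi_{m-1}^\ell=1$. This average is $h_\ell$. Therefore

$$h_\ell-h_0=(1+z)\sum_{j\ge1}\sum_nc_{j\ell,n}z^n\qquad(\ell\ge1),$$

and Möbius inversion completes the proof. □

## 5 Proofs of Propositions 4.1, 4.2 and 4.3

### 5.1 Proof of Proposition 4.1

*Proof.* Put $K^{(a)}=\bigcap_{c\le a}\operatorname{Ker}P_c$, so that $K^{(0)}=T$ and $K^{(m)}=K$. By Lemma 2.4 (ii), right multiplication by $v_a$ preserves $K^{(a-1)}$, and $P_a(u'v_a)=(-1)^{|u'|}u'$ for $u'\in K^{(a)}$.

By (2), $P_a$ maps $K^{(a-1)}$ into $K^{(a)}$. This map has kernel $K^{(a)}$ and the section $u'\mapsto(-1)^{|u'|}u'v_a$. Hence $K^{(a-1)}=K^{(a)}\oplus K^{(a)}v_a$. Applying this for $a=1,\dots,m$ gives $T=\bigoplus_eKe$, where $e$ runs over the strictly decreasing words. □

### 5.2 Proof of Proposition 4.2

We use a change of basis which depends on the preceding letters, in the manner of Baxter's vertex–face transformation [Bax].

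*Proof.* Put $z_a(i)=v_a-t^{-i}v_{a+1}$ for $a<m$, and $z_m(i)=v$. For a word $u$, define $\Phi(u)$ by replacing each letter $v_a$ with $z_a(i)$, where $i$ is the number of earlier occurrences of $v_a$. This map is unitriangular with respect to the sum of the indices, hence invertible.

We claim that $\Phi$ commutes with each $R_i$. Let $a<b$. Every index in $z_b(j)$ is at least every index in $z_a(i)$, so

$$R(z_b(j)z_a(i))=z_a(i)z_b(j).$$

The relation $R^2=(1-t)R+t$ then gives

$$R(z_a(i)z_b(j))=t\,z_b(j)z_a(i)+(1-t)z_a(i)z_b(j).$$

For equal letters with $a<m$, the element

$$z_a(i)z_a(i+1)=v_a^2-t^{-i-1}(v_av_{a+1}+t\,v_{a+1}v_a)+t^{-2i-1}v_{a+1}^2$$

is fixed by $R$, and so is $v^2$. Exchanging two distinct adjacent letters does not change any of the counts $i$. This proves the claim.

In degree $n>0$, the algebra $K$ is the kernel of

$$\Sigma_n=\sum_{i=1}^n(-1)^{i-1}R_{n-1}\cdots R_i .\tag{9}$$

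Hence $\Phi(K)=K$. Moreover, $\varepsilon(z_a(0))=0$ for $a<m$, and $\Phi(vu)=v\Phi(u)$. Thus $(\varepsilon\otimes\mathrm{id})\Phi=\Phi(v^*\otimes\mathrm{id})$, and the claim gives $L_\varepsilon\Phi=\Phi\delta$.

We prove the last identity by induction on the length. It holds for the empty word. Assume it for $u$, and define $x\in V^*$ by $x(v_c)=x_c=t^{\nu_{<c}(u)}$. We have $\Phi(uv_b)=\Phi(u)\zeta$, where $\zeta=z_b(\nu_b(u))$. By the induction hypothesis,

$$X_a^\varepsilon(\Phi(u)\zeta)=\Phi(u)\cdot(x\otimes\mathrm{id})R(\zeta v_a).$$

By (1), $(x\otimes\mathrm{id})R(v_cv_a)$ equals $x_av_c$ for $c\ge a$, and $tx_av_c+(1-t)x_cv_a$ for $c<a$. Note that $\zeta=v_b-(x_b/x_{b+1})v_{b+1}$ when $b<m$. Substituting, we find that $(x\otimes\mathrm{id})R(\zeta v_a)$ equals $x_a\zeta$ for $a\le b$, and equals $tx_a\zeta$ both for $a=b+1$ and for $a>b+1$. These are the required eigenvalues. □

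### 5.3 The indecomposables of $K$

Let $\Lambda$ be the quantum exterior algebra, that is, the quotient of $T$ by the relations $v_a^2=0$ and $v_av_b=-t\,v_bv_a$ for $a<b$. The strictly decreasing words form a basis of $\Lambda$, so we identify it with $E$ as a module. Let $p:T\to\Lambda$ be the projection.

By (1), $pR_i=-tp$, and so $p\Sigma_n=(-1)^{n-1}[n]p$. As $\Lambda$ is torsion-free, $p(K^+)=0$. Thus $p$ is the projection onto the first summand of $T=E\oplus K^+E$. Since $K$ is zero in degree one, $\delta(K^+)\subset K^+$. Lemma 2.4 (i), (iv), (v) now give

$$pP_a=\iota_ap,\qquad p\delta=\iota_mp.\tag{10}$$

Define $\pi:T^+\to\Lambda\otimes V$ by $\pi(uv_a)=p(u)\otimes v_a$. Let $W$ be the kernel of the multiplication $\Lambda\otimes V\to\Lambda$. This map is a split surjection onto $\Lambda^+$. Explicit bases of $W$ are given in §5.4.

**Lemma 5.1.** *The map $\pi$ induces $K^+/(K^+)^2\cong W$. Any homogeneous lift of a homogeneous basis of $W$ freely generates the algebra $K$.*

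*Proof.* By Proposition 4.1, $T^+=E^+\oplus K^+\oplus K^+E^+$. The surjection $\pi$ kills $K^+T^+=(K^+)^2\oplus K^+E^+$, and sends $K^+$ into $W$. The multiplication is injective on $\pi(E^+)$. Hence $\pi(K^+)=W$. Moreover, $\operatorname{Ker}\pi=K^+EV\subset K^+T^+$, so the kernel of $\pi$ on $K^+$ is $(K^+)^2$.

By induction on the degree, the lifts generate $K$. The Poincaré series of $W$ is $W(z)=1-(1-mz)(1+z)^m$. By Proposition 4.1, that of $K$ is

$$\frac1{(1-mz)(1+z)^m}=\frac1{1-W(z)}.$$

So the surjection from the free algebra on the lifts to $K$ preserves the rank in each degree. Its kernel is torsion-free of rank zero, hence zero. □

At $t=1$ the operator $R$ is the flip, so $\delta\equiv P_m$ modulo $1-t$. Thus $\delta(K)\subset K\cap(1-t)T=(1-t)K$, and we may define

$$D=\delta/(1-t):K\to K.$$

By Lemma 2.4 (iv), $D$ preserves $(K^+)^2$. It therefore induces a map $\bar D:W\to W$.

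**Lemma 5.2.** *On the part of $W$ with $\nu_1+\dots+\nu_{m-1}=s$, the map $\bar D$ is the restriction of the map given by*

$$\lambda\otimes v_a\mapsto[s]\,\iota_m\lambda\otimes v_a\quad(a<m),\qquad \lambda\otimes v\mapsto[s]\,\iota_m\lambda\otimes v-t^s\sum_{c<m}\iota_c\lambda\otimes v_c .$$

*Proof.* On $K$ we have $(1-t)D=\delta-t^sP_m$. Let $u\in T^+$ and $\lambda=p(u)$. For $a<m$, Lemma 2.4 (ii), (iv) and (10) give

$$\pi(\delta-t^sP_m)(uv_a)=(1-t^s)\,\iota_m\lambda\otimes v_a .$$

For $a=m$ we have $s(u)=s$. The terms $(-1)^{|u|}t^su$ in $\delta(uv)$ and in $t^sP_m(uv)$ cancel, and we get

$$\pi(\delta-t^sP_m)(uv)=(1-t^s)\,\iota_m\lambda\otimes v-t^s(1-t)\sum_{c<m}\iota_c\lambda\otimes v_c .$$

Divide both formulas by $1-t$. □

### 5.4 Proof of Proposition 4.3

*Proof.* We first diagonalize $\bar D$ in each weight $\nu$. Put $s=\sum\nu_a$. The letter $v$ acts on $\Lambda\otimes V$ by left multiplication on $\Lambda$. Three kinds of weights occur.

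**Case 1: $\nu=0$.** This part of $W$ is spanned by $v\otimes v$.

**Case 2: one entry $\nu_a$ is $2$, and the others are at most $1$.** Let $e$ be the decreasing word on the support of $\nu$. This part of $W$ has the basis $A=e\otimes v_a$ and $vA$. By Lemma 5.2, $\bar D(vA)=[s]A$.

**Case 3: $\nu\ne0$, and all entries are at most $1$.** Let $c_0<\dots<c_{s-1}$ be the support of $\nu$, and put $e=v_{c_{s-1}}\cdots v_{c_0}$. For $0\le i<s$, define

$$A_i=\iota_{c_i}e\otimes v_{c_i},\qquad A_i'=A_i-t^iA_0,\qquad B_i=vA_i+t^{i-s}e\otimes v,\qquad C=ve\otimes v .$$

The multiplication sends $A_i$ to $(-1)^{s-1}t^ie$, and $e\otimes v$ to $(-t)^sve$. So this part of $W$ has the basis consisting of the $A_i'$ with $i\ge1$, the $B_i$ with $i\ge0$, and $C$. Note that $vA_i'=B_i-t^iB_0$. Lemma 5.2 gives

$$\bar DC=t^s\sum_{i\ge0}B_i,\qquad\bar DB_0=-\sum_{i\ge1}A_i',\qquad\bar D(vA_i')=[s]A_i'.$$

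If $s=1$, then $C,\bar DC$ is a basis. If $s\ge2$, the following is a basis:

$$C,\ \bar DC;\qquad B_0,\ \bar DB_0;\qquad vA_i',\ A_i'\quad(2\le i\le s-1).$$

Thus $W$ has a basis consisting of $v\otimes v$ and of pairs of two kinds. A pair of the first kind has the form $(B,\bar DB)$. A pair of the second kind has the form $(vA,A)$, where $A$ has degree $s\ge2$ and does not involve $v$. There is one pair of the second kind for each weight in Case 2, and there are $s-2$ for each weight with $s\ge2$ in Case 3. By (5), their weights are counted by $q_s(\xi)$.

We now lift this basis to $K$, preserving degrees and weights. We lift $v\otimes v$ to $v^2$. By Lemma 2.4, $v^2\in K$ and $\delta(v^2)=0$.

For a pair of the first kind, choose a lift $\beta$ of $B$, and put $\alpha=D\beta$. Then $\delta\beta=(1-t)\alpha$ and $\delta\alpha=0$.

For a pair of the second kind, choose a lift $\alpha$ of $A$. It does not involve $v$, so $\delta\alpha=0$. In analogy with the Samelson product, put

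$$\beta=v\alpha-(-1)^s\alpha v .$$

By Lemma 2.4 (i), (iii), we have $\beta\in K$. Since $p(\alpha)=0$, we have $\pi(\beta)=vA$. Finally, Lemma 2.4 (iv) gives $\delta\beta=(1-t^s)\alpha$.

By Lemma 5.1, these lifts freely generate $K$. □

## A Appendix: The homology over $\mathbb Z[t]$

The complex is already defined over $k_0=\mathbb Z[t]$. Denote this version by $T_0$.

**Proposition A.1.** *The formula for $H_n(R_{(m)})$ in Theorem 3.1 holds with $k_0$ in place of $k$.*

*Proof.* The proof of Proposition 4.1 and formula (7) are valid over $k_0$. By Proposition 4.2, the operators $X_a^\varepsilon$ preserve $K$ and commute with each other and with $L_\varepsilon$. These facts also hold over the subring $k_0$. Thus (7) presents $T_0$ as the Koszul complex of the chain maps $X_a^\varepsilon-1$. In particular, the map $X:\kappa e\mapsto X_m^\varepsilon(\kappa)e$ is chain homotopic to the identity, by exterior multiplication on $E$.

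Let $Z=k_0[v^2]E$, which is the span of the products $\kappa e$ with $s(\kappa)=0$. It is a subcomplex with zero differential and Poincaré series $h_0$. Both $X$ and the homotopy preserve $Z$.

For the filtration by $s(\kappa)$, the map $X$ is triangular with diagonal entries $t^{s(\kappa)}$. Hence $\prod_{s=1}^n(X-t^s)$ vanishes on $T_0/Z$ in degree $n$, and so $\prod_{s=1}^n(1-t^s)$ annihilates $Q_n=H_n(T_0/Z)$. It follows that $t$ acts invertibly on $Q_n$. Therefore $Q_n$ is the torsion module found in Theorem 3.1. Note that $k/(1-t^g)=k_0/(1-t^g)$.

The connecting maps go from torsion modules to free modules, so they vanish. We obtain exact sequences

$$0\longrightarrow k_0^{b_n}\longrightarrow H_n(T_0)\longrightarrow Q_n\longrightarrow0 .$$

These split after $t$ is inverted. Since $Q_n$ is finitely generated and $t$ acts invertibly on $\operatorname{Ext}^1_{k_0}(Q_n,k_0^{b_n})$, they already split over $k_0$. □
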